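\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CG}{\mathcal G}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Invariant sets of pseudo-rotations]{Invariant Sets of
  Pseudo-Rotations via the Fortune--Weinstein Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Ginzburg and G\"urel proved that if a Hamiltonian diffeomorphism of
  $\CP^n$ has only $n+1$ periodic points, then none of these points is
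  an isolated invariant set. We give a short elementary proof. From an
  isolated fixed point we construct a Hamiltonian diffeomorphism of a
  larger projective space with fewer action values than the
  Fortune--Weinstein theorem allows. The latter theorem is also proved
  here, so that the only outside input is Lusternik--Schnirelmann
  theory for functions on a projective space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

This paper gives a new proof of the higher-dimensional Le
Calvez--Yoccoz theorem of Ginzburg and G\"urel, \cite{GG18}. The point
we wish to make is that this theorem is a quick consequence of the
classical fixed point theory of projective spaces, provided that the
theory is applied in a dimension much larger than that of the original
map.

\subsection{Pseudo-rotations and the main theorem}

Equip $\CP^n$, $n\geq 1$, with the Fubini--Study symplectic form. By
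the work of Fortune and Weinstein, \cite{Fo,FW}, each of its
Hamiltonian diffeomorphisms fixes at least $n+1$ points. Those having
exactly $n+1$ periodic points are called \emph{pseudo-rotations}.
Generic unitary maps are the basic examples, but there are also
ergodic ones; see \cite{AK} for $n=1$ and \cite{LRS} for all $n$.

A fixed point $x$ of a homeomorphism $\varphi$ is \emph{isolated as an
  invariant set} if it has a neighborhood $U$, called isolating, in
which $\{x\}$ is the only full orbit $\{\varphi^j(p)\mid j\in\Z\}$. For
pseudo-rotations of $S^2$ this is ruled out by results of Le Calvez
and Yoccoz, \cite{LCY}, and of Franks and Misiurewicz,
\cite{Fr,FM}. In all dimensions, and without any non-degeneracy
hypothesis, one has the following.

\begin{Theorem}[Ginzburg--G\"urel; Thms.\ 1.2 and 4.1 in \cite{GG18}]
\label{thm:main}
Let $x$ be a fixed point of a pseudo-rotation of $\CP^n$. Then every
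neighborhood of $x$ contains the full orbit of a point other than $x$.
\end{Theorem}

The proof in \cite{GG18} goes through a forcing theorem, \cite[Thm.\
4.2]{GG18}: a fixed point which is isolated as an invariant set, and
whose iterates have non-zero local Floer homology, forces infinitely
many periodic orbits. That argument combines the action of quantum
homology on filtered Floer homology, index estimates, and a crossing
energy bound obtained from Gromov compactness; see also \cite{GG14}
and \cite[Rmk.\ 5.15]{CGGM}. Allais, \cite{Al}, carried out the same
plan with generating functions. His proof is finite-dimensional, and
uses Maslov indices, local cohomology, the cohomology of projective
joins and a crossing energy theorem.

The proof below needs none of these tools. It bypasses the forcing
theorem, which we do not reprove. The results of \cite{GG18} on
Lagrangian recurrence and $C^0$-rigidity are independent of Theorem
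\ref{thm:main} and are not treated here; see \cite{KS,JS} for later
work on them.

\subsection{The method and its sources}

Lift $\varphi$ to a homogeneous map $\Phi$ of $\C^{n+1}$. Fixed points
of $\varphi$ become eigenlines of $\Phi$, and their actions become the
arguments of the eigenvalues. The Fortune--Weinstein theorem says that
a homogeneous Hamiltonian map of $\C^N$ with finitely many eigenlines
has at least $N$ distinct eigenvalues. For a pseudo-rotation, the map
\[
(z_1,\ldots,z_k)\mapsto
\big(\Phi(z_k),\Phi(z_1),\ldots,\Phi(z_{k-1})\big)
\]
of $\C^{k(n+1)}$ has just $k(n+1)$ eigenlines, $k$ for each fixed
point, and so it has no eigenvalue to spare. If $x$ is isolated as an
invariant set, an explicit perturbation turns the $k$ eigenvalues
belonging to $x$ and creates no eigenlines. For a suitable $k$ they
can be turned onto the eigenvalues belonging to another fixed point,
which is a contradiction.

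As far as we know, this perturbation and the use of the
Fortune--Weinstein theorem in dimension $k(n+1)$ are new. The other
ingredients are not. Encoding periodic orbits by a cyclic shift is an
old device, usually associated with Artin and Mazur, \cite{AM}. The
fact that the actions of a pseudo-rotation are distinct is used in
\cite{GG09,GG18}, and the choice of an iterate for which they nearly
coincide comes from \cite{GG14,GG18}. Lemma \ref{lemma:pseudo} is a
standard property of isolating neighborhoods, cf.\ \cite{Co}, and the
same compactness argument underlies the crossing energy bound; see
\cite{GG18} and, for the pseudo-orbit point of view, \cite{CGG}. A
different perturbation argument, based on spectral invariants, is
applied to heavy invariant sets of pseudo-rotations in \cite{CST}.

Section \ref{sec:prelim} fixes notation and Section
\ref{sec:background} contains a proof of the Fortune--Weinstein
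theorem. A reader who accepts that theorem needs only Section
\ref{sec:conventions} and the statement of Theorem \ref{thm:FW} before
turning to the proof of Theorem \ref{thm:main} in Sections
\ref{sec:sets} and \ref{sec:shift}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Conventions and notation}
\label{sec:conventions}

We write $\ip{\cdot}{\cdot}$ for the real inner product on $\C^N$ and
$[z]\in\CP^{N-1}$ for the line through $z\neq 0$. The distance between
two lines is the least distance between unit vectors on them. Vectors
in $\C^{mN}=(\C^N)^m$ are written in blocks $z_j\in\C^N$,
$j\in\Z/m\Z$, and $S$ denotes the cyclic shift: $(Sz)_j=z_{j-1}$.

A \emph{homogeneous Hamiltonian} on $\C^N$ is a smooth function
$H_t(z)$ on $[0,1]\times(\C^N\setminus 0)$ such that
$H_t(cz)=|c|^2H_t(z)$ for all $c\in\C^*$. Its flow is defined by
\[
\dot z=\tfrac{i}{2}\nabla H_t(z),
\]
so that $|z|^2$ generates multiplication by $e^{it}$. If $H_t$ is
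invariant under the rotations $z_j\mapsto e^{i\theta}z_j$ of one block
of coordinates, then along the flow
\begin{equation}
\label{eq:noether}
\tfrac{d}{dt}|z_j|^2=-\ip{iz_j}{\nabla_{z_j}H_t}=0.
\end{equation}
In particular, $|z|$ is always preserved.

The time-one maps of homogeneous Hamiltonians, extended by
$\Phi(0)=0$, form a group $\CG_N$. It contains the unitary maps, which
are generated by Hermitian forms. Every $\Phi\in\CG_N$ commutes with
multiplication by complex scalars and preserves the symplectic form
$\ip{iu}{v}$. Since $D\Phi(z)z=\Phi(z)$, it follows that
\begin{equation}
\label{eq:liouville}
\ip{i\Phi(z)}{D\Phi(z)v}=\ip{iz}{v}\qquad (z\neq 0).
\end{equation}

Every Hamiltonian diffeomorphism $\varphi$ of $\CP^{N-1}$ has a
\emph{lift} $\Phi\in\CG_N$, meaning that $\varphi([z])=[\Phi(z)]$.
Indeed, if $h_t$ generates $\varphi$, one takes for $H_t$ the
appropriate constant multiple of $|z|^2h_t([z])$. When
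$\Phi(z)=\lambda z$ with $z\neq 0$, we call $[z]$ an \emph{eigenline}
and $\lambda$ its \emph{eigenvalue}. Thus $|\lambda|=1$, and the
eigenlines of $\Phi$ are the fixed points of $\varphi$.

\subsection{Lusternik--Schnirelmann theory}

\begin{Lemma}
\label{lemma:LS}
Let $T$ be a $C^1$-function on $\CP^{L-1}$ having finitely many
critical points with values in $(-1,1)$. Suppose that $T<1$ on
$\PP(P)$ and $T>-1$ on $\PP(Q)$ for some complex subspaces
$P,Q\subset\C^L$. Then $(-1,1)$ contains at least
$\dim_\C P+\dim_\C Q-L$ distinct critical values of $T$.
\end{Lemma}

\begin{proof}
  Let $\cat X$ be the least number of open sets, each contractible in
  $\CP^{L-1}$, needed to cover $X$, and set
  \[
  c_l=\inf\big\{c \mid \cat\{T\leq c\}\geq l\big\},\qquad
  l=1,\ldots,L.
  \]
  By the Lusternik--Schnirelmann theorem, $c_1\leq\ldots\leq c_L$ are
  critical values, and if $c_l=c_{l+1}$ then this level contains
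  infinitely many critical points; see, e.g., \cite{Sz} for the
  $C^1$ case. The cup-length bound gives $\cat\PP(P)\geq\dim P$, so
  $c_l<1$ for $l\leq\dim P$. For $c$ slightly above $-1$, the set
  $\{T\leq c\}$ misses $\PP(Q)$ and is therefore covered by $L-\dim Q$
  affine charts. So $c_l>-1$ for $l>L-\dim Q$. The values $c_l$ with
  $L-\dim Q<l\leq\dim P$ thus lie in $(-1,1)$ and are distinct.
\end{proof}

\section{Background: the Fortune--Weinstein theorem}
\label{sec:background}

We need the version of the theorem which counts eigenvalues.

\begin{Theorem}[\cite{Fo,FW}; see also \cite{Gi,Th}]
\label{thm:FW}
If $\Phi\in\CG_N$ has finitely many eigenlines, then it has at least
$N$ distinct eigenvalues.
\end{Theorem}

The proof is included to keep the paper self-contained. It follows
Fortune in counting minimax values over many periods of the spectrum.
The generating functions are those of Givental and Th\'eret,
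\cite{Gi,Th}, built from Chaperon's broken trajectories, \cite{Ch}, in
the midpoint form used by Allais, \cite{Al}.

\begin{proof}
  Let $r$ be the number of eigenvalues. For a large odd $m$, write
  $\Phi=\Phi_m\circ\cdots\circ\Phi_1$, where $\Phi_j$ is the flow from
  time $(j-1)/m$ to time $j/m$. The derivatives $D\Phi_j$ are
  invariant under dilations. Hence all maps $\Phi_j-\mathrm{id}$ are
  $\eta$-Lipschitz on $\C^N$, where $\eta=\eta(m)\to 0$ as
  $m\to\infty$. We assume that $\eta<1$.

  \smallskip\noindent\emph{Step 1: a function on $\CP^{mN-1}$.} For
  $\theta\in[-1,1]$ and $z\in\C^{mN}$, set
  \[
  Z_j=e^{i\theta}\Phi_j(z_j),\qquad w=z+Z.
  \]
  Since $|1+e^{i\theta}|>3/2$, the map $z_j\mapsto w_j$ is a
  bi-Lipschitz homeomorphism of $\C^N$, and its inverse is smooth in
  $(\theta,w_j)$ for $w_j\neq 0$. From now on, $z$ and $Z$ are viewed
  as functions of $(\theta,w)$. By \eqref{eq:liouville},
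  $\ip{iZ}{dZ}=\ip{iz}{dz}+|z|^2d\theta$, and therefore
  \begin{equation}
  \label{eq:gf}
  d\ip{iz}{Z}=\ip{iz}{dZ}-\ip{iZ}{dz}=\ip{i(z-Z)}{dw}+|z|^2d\theta.
  \end{equation}
  The computation is done block by block where $w_j\neq 0$. Its result
  also holds where $w_j=0$, because $\ip{iz_j}{Z_j}=O(|w_j|^2)$.

  As $m$ is odd, $\C^{mN}$ is the orthogonal sum of the
  $N$-dimensional spaces $W_\alpha=\ker(S-e^{-i\alpha})$, where
  $\alpha\in(2\pi/m)\Z$ and $|\alpha|<\pi$. The operator
  $A=i(S-1)(S+1)^{-1}$ equals $\tan(\alpha/2)$ on $W_\alpha$, and so
  it is self-adjoint. Put
  \[
  F(\theta,w)=\ip{iz}{Z}-\tfrac12\ip{Aw}{w}.
  \]
  Then $F(\theta,cw)=|c|^2F(\theta,w)$ for $c\in\C^*$. By
  \eqref{eq:gf}, $F$ is $C^1$ and
  \begin{equation}
  \label{eq:dF}
  \partial_\theta F=|z|^2,\qquad (S+1)\nabla_wF=2i(z-SZ).
  \end{equation}
  Extend each function $F(\cdot,w)$ to $\R$ by its tangent lines at
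  $\theta=\pm1$. The extension is still $C^1$, since $|z_j|^2$ is
  homogeneous of degree two in $w_j$ and smooth for $w_j\neq 0$. For
  $w\neq 0$ we have $\partial_\theta F>0$, and $F(\cdot,w)$ has a
  unique zero $T([w])$. By the implicit function theorem, $T$ is a
  $C^1$-function on $\CP^{mN-1}$.

  \smallskip\noindent\emph{Step 2: an upper bound on the number of
    critical values.} Let $[w]$ be a critical point of $T$ with value
  $\theta\in(-1,1)$. Then $\nabla_wF(\theta,w)=0$, and \eqref{eq:dF}
  gives $z_{j+1}=e^{i\theta}\Phi_j(z_j)$ for all $j\in\Z/m\Z$. Hence
  $z_1\neq 0$ and $\Phi(z_1)=e^{-im\theta}z_1$, and $[w]$ is
  determined by $\theta$ and the eigenline $[z_1]$. It follows that
  $T$ has finitely many critical points with values in $(-1,1)$, and
  at most $r(m/\pi+1)$ critical values there.

  \smallskip\noindent\emph{Step 3: a lower bound.} Since
  $|Z-e^{i\theta}z|\leq\eta|z|$ and
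  $2\sin\theta=\tan(\theta/2)|1+e^{i\theta}|^2$, we have
  \[
  2F(\theta,w)=\tan(\theta/2)|w|^2-\ip{Aw}{w}+O(\eta)|w|^2
  \qquad (|\theta|\leq 1),
  \]
  with an absolute implied constant. Fix $b\in(0,1)$ and set
  $P=\bigoplus_{\alpha\leq b}W_\alpha$ and
  $Q=\bigoplus_{\alpha\geq -b}W_\alpha$. When $m$ is large,
  $F(1,\cdot)>0$ on $P\setminus 0$ and $F(-1,\cdot)<0$ on
  $Q\setminus 0$. In other words, $T<1$ on $\PP(P)$ and $T>-1$ on
  $\PP(Q)$. At least $bm/\pi-1$ of the angles $\alpha$ lie in
  $[-b,b]$. Lemma \ref{lemma:LS} and Step 2 now yield
  \[
  N(bm/\pi-1)\leq r(m/\pi+1).
  \]
  Letting $m\to\infty$ and then $b\to 1$, we obtain $r\geq N$.
\end{proof}

\section{Invariant sets}
\label{sec:sets}

Let $\varphi$ be a Hamiltonian diffeomorphism of $\CP^n$ with a lift
$\Phi\in\CG_{N}$, where $N=n+1$. For a fixed point $p$ of $\varphi^k$,
denote by $\lambda_k(p)$ the eigenvalue of $\Phi^k$ on the line $p$.
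Theorem \ref{thm:main} follows from the next statement, proved in
Section \ref{sec:shift}, in which it is essential that $\eps$ does not
depend on $k$.

\begin{Proposition}
\label{prop:shift}
Let $x$ be a fixed point of $\varphi$ which is isolated as an
invariant set. Then there is $\eps>0$ with the following property.
Whenever $|s|<\eps$ and $\varphi^k$, $k\geq 1$, has finitely many
fixed points, there exists $\Psi\in\CG_{kN}$ with finitely many
eigenlines such that every eigenvalue $\lambda$ of $\Psi$ satisfies
\[
\lambda^k=e^{is}\lambda_k(x)\quad\text{or}\quad
\lambda^k=\lambda_k(p)\ \text{ for a fixed point $p\neq x$ of
  $\varphi^k$}.
\]
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Let $x=x_0,x_1,\ldots,x_n$ be the periodic points of a
  pseudo-rotation $\varphi$. By Theorem \ref{thm:FW}, they are all
  fixed. Write $\lambda_1(x_j)=e^{ia_j}$, so that
  $\lambda_k(x_j)=e^{ika_j}$. Suppose that $x_0$ is isolated as an
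  invariant set, and take $\eps$ from Proposition \ref{prop:shift}. By
  the pigeonhole principle, there are $k\geq 1$ and $s\in(-\eps,\eps)$
  with
  \[
  k(a_1-a_0)\equiv s\pmod{2\pi},\quad\text{i.e.,}\quad
  e^{is}\lambda_k(x_0)=\lambda_k(x_1).
  \]
  Every eigenvalue of the resulting map $\Psi$ is then a $k$th root of
  one of the $n$ numbers $\lambda_k(x_1),\ldots,\lambda_k(x_n)$. Thus
  $\Psi\in\CG_{k(n+1)}$ has finitely many eigenlines and at most $kn$
  eigenvalues, contrary to Theorem \ref{thm:FW}.
\end{proof}

\section{Pseudo-orbits and the proof of Proposition \ref{prop:shift}}
\label{sec:shift}

\subsection{Pseudo-orbits}

Fix a compact isolating neighborhood $U$ of $x$. Choose a smooth
function $\chi\colon\CP^n\to[0,1]$ which vanishes outside $U$ and
equals $1$ on an open neighborhood $V\subset U$ of $x$. A sequence
$(p_j)_{j\in\Z}$ is a \emph{$\delta$-pseudo-orbit} if
$\dist(\varphi(p_{j-1}),p_j)<\delta$ for all $j$.

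\begin{Lemma}
\label{lemma:pseudo}
There is $\delta>0$ such that every $\delta$-pseudo-orbit contained in
$U$ is contained in $V$.
\end{Lemma}

\begin{proof}
  Otherwise, for a sequence $\delta\to 0$, there are
  $\delta$-pseudo-orbits in $U$ which, after a shift of the index,
  satisfy $p_0\notin V$. By compactness, a subsequence converges term
  by term to a full orbit in $U$ with $p_0\notin V$. This is
  impossible, as $U$ is isolating.
\end{proof}

\subsection{Proof of Proposition \ref{prop:shift}}

Let $\delta$ be as in Lemma \ref{lemma:pseudo}, and let $C$ be the
maximum on the unit sphere of $\C^N$ of the norm of the gradient of
$u\mapsto\chi([u])$. We show that $\eps=\delta/(1+C)$ has the required
property.

\smallskip\noindent\emph{Step 1: the map $\Psi$.} Set
$E=\{z\in\C^{kN}\mid |z_j|=1\text{ for all }j\}$. To avoid the
singularities at $z_j=0$, we use the cut-off function
$\beta(z)=\prod_j\rho\big(k|z_j|^2/|z|^2\big)$, where $\rho$ is
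smooth, vanishes on $[0,1/4]$ and equals $1$ on $[1/2,\infty)$. Note
that $\beta=1$ near $E$. With $H_t$ a homogeneous Hamiltonian
generating $\Phi$, define
\[
\hat H_t(z)=\beta(z)\sum_{j=1}^k H_t(z_j),\qquad
G(z)=\beta(z)\,\frac{|z|^2}{k}\,f(z),\qquad
f(z)=\prod_{j=1}^k\chi([z_j]).
\]
Extended by zero to the points where some $z_j=0$, the functions
$\hat H_t$ and $G$ are homogeneous Hamiltonians on $\C^{kN}$. Let
$\hat\Phi$ and $\Gamma$ be the time-one maps of $\hat H_t$ and $sG$,
and put
\[
\Psi=\Gamma\circ S\circ\hat\Phi\in\CG_{kN}.
\]

Both Hamiltonians are invariant under the rotation of any single
block. By \eqref{eq:noether}, their flows preserve every $|z_j|$, and
hence the set $E$. On $E$, the map $\hat\Phi$ acts as $\Phi$ on each
block, while the flow of $G$ is given by
\[
\dot z_j=\frac{i}{k}f(z)\,z_j+\frac{i}{2}\nabla_{z_j}f(z).
\]
Since all factors of $f$ lie in $[0,1]$, we have
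$|\nabla_{z_j}f|\leq C$ on $E$, and so
\begin{equation}
\label{eq:speed}
|\dot z_j|\leq 1+C.
\end{equation}

\smallskip\noindent\emph{Step 2: eigenlines are pseudo-orbits.} Let
$\Psi(z)=\lambda z$ with $z\neq 0$. The $j$th block of $\Psi(z)$ has
norm $|z_{j-1}|$, and $|\lambda|=1$. Thus all blocks of $z$ have the
same norm, and after rescaling $z\in E$. With $z'=\Gamma^{-1}(z)$, the
equation $\Psi(z)=\lambda z$ reads
\begin{equation}
\label{eq:eigen}
\Phi(z_{j-1})=\lambda z'_j\quad\text{for all }j\in\Z/k\Z.
\end{equation}
By \eqref{eq:speed}, $|z'_j-z_j|\leq(1+C)|s|<\delta$. Therefore, the
points $p_j=[z_j]$ form a $k$-periodic $\delta$-pseudo-orbit of
$\varphi$.

\smallskip\noindent\emph{Step 3: they are true orbits.} Lemma
\ref{lemma:pseudo} leaves two possibilities.
\begin{itemize}
\item[(a)] Some $p_j$ lies outside the closed set $U$. Then $G=0$ near
  $z$, and $z'=z$.
\item[(b)] All $p_j$ lie in $V$. Then $G=|\cdot|^2/k$ near the circle
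  $\{e^{it}z\mid t\in\R\}$, and $z'=e^{-is/k}z$.
\end{itemize}
Set $\mu=\lambda$ in case (a) and $\mu=e^{-is/k}\lambda$ in case
(b). Then \eqref{eq:eigen} becomes $\Phi(z_{j-1})=\mu z_j$. Hence
$(p_j)$ is a $k$-periodic orbit of $\varphi$, and
\[
z_j=\mu^{-j}\Phi^j(z_0),\qquad \mu^k=\lambda_k(p_0).
\]
The line $[z]$ is thus determined by a fixed point $p_0$ of
$\varphi^k$ and a $k$th root $\mu$ of $\lambda_k(p_0)$, so $\Psi$ has
finitely many eigenlines. In case (a) the orbit leaves $U$, so
$p_0\neq x$, and $\lambda^k=\lambda_k(p_0)$. In case (b) it stays in
$U$, so $p_0=x$, and $\lambda^k=e^{is}\lambda_k(x)$. This proves the
proposition, and with it Theorem \ref{thm:main}. \qed

\begin{Remark}
  Perturbing $\varphi$ itself by the flow of $\chi$ would correspond
  to using the sum of the terms $\chi(p_j)$ in place of their
  product. This could create periodic orbits which visit
  $U\setminus V$ and later leave $U$. The product vanishes near any
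  such sequence. It couples different moments of time, and this is the
  reason for passing to $\C^{kN}$.
\end{Remark}

\begin{Remark}
  Lemma \ref{lemma:pseudo} and Steps 1--3 remain valid when $\{x\}$ is
  replaced by a compact isolated invariant set $K$. The factor
  $e^{is}$ is then acquired by $\lambda_k(p)$ exactly when $p\in K$.
  Taking $x_0\in K$ and $x_1\notin K$ in Section \ref{sec:sets} gives
  the same contradiction. Hence an isolated invariant set of a
  pseudo-rotation contains either all of the fixed points or none of
  them.
\end{Remark}

\end{document}
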